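\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\MFG}{\mathcal M_{\mathrm{FG}}}

\title[Equivariant Landweber exactness]{A Short Proof of the Equivariant Landweber Exact Functor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N22; Secondary 55N91, 55P91, 13D07}
\keywords{equivariant Landweber exactness, equivariant Lazard ring, Euler class, Tor-independence}

\begin{document}

\begin{abstract}
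Let $G=T\times A$ be the product of a torus and a finite abelian group. Y.~Li has characterized the modules $N$ over the equivariant Lazard ring $L_G$ for which $N\otimes_{L_G}MU^G_*(-)$ is a homology theory. We give a short proof of the full theorem. The main point is that Li's two conditions on Euler classes are together equivalent to the vanishing of $\Tor_i^{L_G}(N,L_H)$ for all $i>0$ and all closed subgroups $H$. Descending from $HT$ to $H$ shows that these groups vanish for large $i$, while descending from $HA$ to $H$ shows that they are periodic in $i$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which modules $N$ over the Lazard ring $L=MU_*$ make $N\otimes_LMU_*(-)$ a homology theory? Landweber \cite{Landweber} proved that it is enough for $(p,v_1,v_2,\dots)$ to be regular on $N$ at each prime $p$, and Rudyak \cite{Rudyak} proved the converse.

The same question makes sense for an abelian compact Lie group $G$. Equivariant formal group laws were defined by Cole, Greenlees and Kriz \cite{CGK}. Hausmann \cite{Hausmann} showed that the universal one lives over $L_G=\pi_*^GMU_G$, and Hausmann and Meier \cite{HM} described their moduli stack $\MFG^G$. Wisdom \cite{Wisdom} studied examples of equivariantly Landweber exact theories, and Li \cite{Li} recently found a necessary and sufficient criterion.

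Li's proof is the only earlier one that we know of. It treats finite groups and then general groups, gluing flatness along the vanishing loci of Euler classes. The laborious part is to supply the input for this gluing at every subgroup. The hypotheses refer to a splitting $G=T\times A$, which a subgroup need not respect. In \cite[Lemmas 4.2 and 4.3]{Li}, regular sequences and exact pairs of zero divisors are therefore carried to all subgroups by a case analysis with adapted bases of character lattices.

We replace this analysis by a short argument about the groups $\Tor_i^{L_G}(N,L_H)$. The two hypotheses on Euler classes say that these groups vanish for $i>0$ when $H$ contains $A$, and when $H$ contains $T$, respectively. An arbitrary $H$ lies in a subgroup of each kind:
\[
H\leq HT\quad\text{with $HT/H$ a torus},\qquad H\leq HA\quad\text{with $HA/H$ finite}.
\]
The first inclusion makes the groups vanish for $i>\dim T$. Each cyclic step of the second makes them periodic in $i$. A periodic sequence that is eventually zero is zero.

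\subsection{Statement of main results}
Let $G=T\times A$, where $T$ is a torus of dimension $m$ and $A$ is finite abelian. Subgroups are always closed. Write $H^*$ for the character group of $H$ and $e_\chi\in L_H$ for the Euler class of $\chi\in H^*$. For an $L_G$-module $N$ and $H\leq G$, put
\[
N_H=N\otimes_{L_G}L_H,\qquad \Phi^HL=L_H[e_\chi^{-1}\mid 1\neq\chi\in H^*],\qquad \Phi^HN=N\otimes_{L_G}\Phi^HL.
\]
Let $v_{p,n}\in L$ be the coefficient of $x^{p^n}$ in the universal $p$-series, and let $I_{p,n}=(v_{p,0},\dots,v_{p,n-1})$.

A sequence is \emph{regular} on $N$ if each term acts injectively on the quotient of $N$ by the preceding terms; the quotients may be zero. A pair $(e,d)$ is \emph{exact} on $N$ if $\ker(e|N)=dN$ and $\ker(d|N)=eN$. Li's conditions are the following.
\begin{itemize}[leftmargin=4em]
\item[(RE)] If $\tau_1,\dots,\tau_r\in T^*\subseteq G^*$ are linearly independent, then $(e_{\tau_1},\dots,e_{\tau_r})$ is regular on $N$.
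\item[(EU)] Let $B'<B\leq A$ have prime index $p$, and let $\chi\in B^*$ have kernel $B'$. Then the pair $(e_\chi,\tr_{B'}^B(1))$, inflated along $T\times B\to B$, is exact on $(N_{T\times B})_{(p)}$.
\item[(LE)] For all $H\leq G$, all primes $p$ and all $n\geq0$, the element $v_{p,n}$ acts injectively on $\Phi^HN/I_{p,n}\Phi^HN$.
\end{itemize}
As in the classical case, using $p$-typical generators in (LE) gives the same condition. Let $\Gamma_G=\pi_*^G(MU_G\wedge MU_G)$, with left and right units $\eta_L$ and $\eta_R$.

\begin{theorem}\label{thm:main}
For a graded $L_G$-module $N$, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N\otimes_{L_G}MU_*^G(-)$ is a homology theory on genuine $G$-spectra.
\item $N\otimes_{L_G}-$ is exact on graded $(L_G,\Gamma_G)$-comodules.
\item $N\otimes_{L_G,\eta_L}\Gamma_G$ is a flat $L_G$-module via $\eta_R$.
\item $N$ satisfies \textup{(RE)}, \textup{(EU)} and \textup{(LE)}.
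\item $N$ satisfies \textup{(LE)}, and $\Tor_i^{L_G}(N,L_H)=0$ for all $i>0$ and all $H\leq G$.
\end{enumerate}
\end{theorem}

The equivalence of (i)--(iv) is Li's main theorem \cite[Theorems 1.2 and 4.4]{Li}, and $m=0$ is the case of finite groups. Our proof passes through (v), which does not mention the splitting. It treats all $G$ at once and tests a single module for flatness over the single ring $L_G$. The steps from (iii) to (iv) are all equivalences, so necessity needs no separate argument. The auxiliary groups and the higher-height exact pairs of \cite[Section 3.2]{Li} are not used.

No result of \cite{Li} is assumed, but several ideas come from there. Proposition~\ref{prop:formal} follows Li's adaptation of Rudyak's argument, together with \cite[Lemma 2.2]{HS}. In Lemma~\ref{lem:flat}, the device of making Euler classes act injectively on $\Tor$ is that of \cite[Lemma 4.1]{Li}; compare \cite[Lemma 10.99.17]{Stacks}. Li also uses the periodic resolutions attached to exact pairs \cite{HenriquesSega}, and the reduction to Landweber's theorem on each stratum. Playing periodicity against boundedness is familiar from Tate homology. What is new is its application to $HT$ and $HA$ in Proposition~\ref{prop:key}, and the resulting organization of the proof around (v).

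\subsection{Outline}
Section~\ref{sec:background} lists the results that we quote. In Section~\ref{sec:proof} we first compare (i), (ii) and (iii). We then prove a flatness lemma, translate (RE) and (EU) into the vanishing of $\Tor$, and deduce Theorem~\ref{thm:main}.

\section{Background on equivariant Lazard rings}\label{sec:background}

Modules are graded, and we suppress degree shifts. Our rings are evenly graded and commutative. Over such a ring, a module is flat in the graded sense if and only if its underlying module is flat. Unadorned $\otimes$ and $\Tor$ are taken over $L_G$. We view $\Gamma_G$ as a bimodule, with $\eta_L$ acting on the left and $\eta_R$ on the right. For the trivial group we write $(L,\Gamma)$.

The ring $L_G$ is a free $L$-module on generators of even degree \cite{Loffler,Comezana}, and it classifies $G$-equivariant formal group laws \cite{Hausmann}. For $H\leq G$, restriction $L_G\to L_H$ is surjective. Its kernel is generated by the $e_\chi$, where $\chi$ runs through any generating set of $(G/H)^*$ \cite[Section 2.4]{Hausmann}. The ring $\Phi^HL$ is obtained from $L$ by adjoining polynomial and Laurent variables \cite[Proposition 2.25]{HM}, so it is a nonzero free $L$-module.

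The pair $(L_G,\Gamma_G)$ is a flat Hopf algebroid, which classifies equivariant formal group laws and strict isomorphisms \cite[Proposition 3.2 and Corollary 3.7]{HM}. Both units are faithfully flat, since the counit splits them. An isomorphism multiplies the coordinate by a unit, so $\eta_L(e_\chi)$ and $\eta_R(e_\chi)$ generate the same ideal. Hence, as quotients of $\Gamma_G$,
\begin{equation}\label{eq:invariant}
\Gamma_G\otimes L_H=L_H\otimes\Gamma_G.
\end{equation}
This quotient classifies strict isomorphisms of $H$-equivariant formal group laws, so it is $\Gamma_H$. The K\"unneth map $\Gamma_G\otimes MU_*^G(X)\to MU_*^G(MU_G\wedge X)$ is therefore an isomorphism for the duals of the orbits $G/H_+$, and hence for all $X$. It follows in the usual way that $MU_*^G$ takes values in comodules.

\begin{proposition}[{\cite[Proposition 3.11]{HM}}]\label{prop:HM}
For $H\leq G$, the stack $\MFG^H$ is the closed substack of $\MFG^G$ on which $e_\chi$ vanishes for all $\chi\in(G/H)^*$. The functor $X\mapsto X\times H^*$ identifies the stack $\MFG$ of ordinary formal groups with the open substack of $\MFG^H$ on which $e_\chi$ is invertible for all $1\neq\chi\in H^*$.
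\end{proposition}

We use the classical exact functor theorem in the following form.

\begin{theorem}[{\cite{Landweber}; see \cite[Lectures 15 and 16]{Lurie}}]\label{thm:classical}
For an $L$-module $N_0$, the module $N_0\otimes_L\Gamma$ is flat over $L$ via $\eta_R$ if and only if $v_{p,n}$ acts injectively on $N_0/I_{p,n}N_0$ for all $p$ and $n$.
\end{theorem}

\section{Landweber exactness for abelian compact Lie groups}\label{sec:proof}

Fix an $L_G$-module $N$ and put $M=N\otimes\Gamma_G$, regarded as an $L_G$-module via $\eta_R$.

\begin{proposition}\label{prop:formal}
Statements \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main} are equivalent.
\end{proposition}

\begin{proof}
(iii)$\Rightarrow$(ii). The coaction and the counit make a comodule $C$ a natural $L_G$-linear retract of $\Gamma_G\otimes C$. So, on comodules, $N\otimes-$ is a retract of the exact functor $M\otimes-$.

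(ii)$\Rightarrow$(i). The functor $MU_*^G$ sends cofiber sequences to exact sequences of comodules, and $N\otimes-$ preserves sums.

(i)$\Rightarrow$(iii). Let $F_\bullet\to Q$ be a free resolution of an $L_G$-module. Realize $F_1\to F_0$ by an $MU_G$-module map between wedges of suspensions of $MU_G$, and let $Z$ be its fiber. The sequences
\[
MU_*^G(Z)\to\Gamma_G\otimes F_1\to\Gamma_G\otimes F_0,\qquad
\Gamma_G\otimes F_2\to\Gamma_G\otimes F_1\to\Gamma_G\otimes F_0
\]
are both exact, the second because $\Gamma_G$ is flat. Their first maps thus have the same image, and this remains true after applying $N\otimes-$. By (i), the first sequence stays exact. Hence so does the second, which says that $\Tor_1(M,Q)=0$.
\end{proof}

\subsection{The flatness lemma}
Call a subgroup $H\leq G$ \emph{transverse} to an $L_G$-module $W$ if $\Tor_i(W,L_H)=0$ for all $i>0$. The group $G$ itself is transverse to every module.

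\begin{lemma}\label{lem:flat}
An $L_G$-module $W$ is flat if and only if, for every $H\leq G$, the subgroup $H$ is transverse to $W$ and $\Phi^HW$ is flat over $\Phi^HL$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Assuming them, we show that $\Tor_i(W,Q)=0$ for all $i>0$ and all $L_H$-modules $Q$; the case $H=G$ is the lemma. Subgroups satisfy the descending chain condition, so we may assume the claim for all proper subgroups of $H$.

Let $1\neq\chi\in H^*$. The kernel and cokernel of $e_\chi$ on $Q$ are modules over $L_H/(e_\chi)=L_{\ker\chi}$, so their higher $\Tor$ groups with $W$ vanish. For $i>0$, both maps in
\[
\Tor_i(W,Q)\xrightarrow{\ e_\chi\ }\Tor_i(W,e_\chi Q)\longrightarrow\Tor_i(W,Q)
\]
are therefore injective. Thus every such $e_\chi$ acts injectively on $\Tor_i(W,Q)$, and this group embeds in its localization $\Tor_i(W,Q')$, where $Q'=Q\otimes_{L_H}\Phi^HL$. By transversality, $-\otimes\Phi^HL$ takes a free resolution of $W$ to a free resolution of $\Phi^HW$. So
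\[
\Tor_i(W,Q')\cong\Tor_i^{\Phi^HL}(\Phi^HW,Q')=0.\qedhere
\]
\end{proof}

\subsection{Resolutions by Euler classes}
The next lemma is a standard Gysin sequence computation. Part (a) appears in \cite{Hausmann}, and the prime order case of (b) is proved by another method in \cite[Proposition 3.8]{Li}.

\begin{lemma}\label{lem:gysin}
Let $H\leq G$ and $\chi\in H^*$. Put $K=\ker\chi$ and $e=e_\chi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\chi$ has infinite order, then $0\to L_H\xrightarrow{e}L_H\to L_K\to0$ is exact.
\item If $\chi$ has finite order $n$ and $d=\tr_K^H(1)$, then $d\equiv n\pmod e$, and
\[
\cdots\xrightarrow{\ d\ }L_H\xrightarrow{\ e\ }L_H\xrightarrow{\ d\ }L_H\xrightarrow{\ e\ }L_H\longrightarrow L_K\longrightarrow0
\]
is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
We know that $L_H/(e)=L_K$. Apply $MU_*^H$ to the cofiber sequence $S(\chi)_+\to S^0\to S^\chi$. Under the Thom isomorphism the second map becomes multiplication by $e$. Since $L_H$ is even, the even part of $MU_*^H(S(\chi)_+)$ maps isomorphically onto $\ker(e|L_H)$.

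In case (a), $S(\chi)=H/K$ is a circle. The Wirthm\"uller isomorphism identifies its homology with $\Sigma L_K$, whose even part is zero.

In case (b), subdividing the circle at the $n$-th roots of unity gives a stable cofiber sequence
\[
H/K_+\xrightarrow{\,1-g\,}H/K_+\longrightarrow S(\chi)_+,
\]
where $g$ generates $H/K$. The action of $g$ on $MU_*^H(H/K_+)=L_K$ fixes all classes restricted from $H$, so it is trivial. Hence the even part of $MU_*^H(S(\chi)_+)$ is $L_K$, and $\tr_K^H\colon L_K\to L_H$ is injective with image $\ker(e|L_H)$. By Frobenius reciprocity, multiplication by $d$ is $\tr_K^H\circ\res_K^H$. It therefore has kernel $(e)$ and image $\ker(e|L_H)$. Finally, $\res_K^H(d)=n$ by the double coset formula.
\end{proof}

From now on we write $t_i(H)=\Tor_i(N,L_H)$.

\begin{corollary}\label{cor:step}
In the situation of Lemma~\ref{lem:gysin}, suppose that $H$ is transverse to $N$.
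\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\chi$ has infinite order, then $K$ is transverse to $N$ if and only if $e$ acts injectively on $N_H$.
\item If $\chi$ has finite order $n$, then for $i>0$ the group $t_i(K)$ is killed by $n$, and
\[
t_i(K)\cong\begin{cases}\ker(e|N_H)/dN_H&\text{for $i$ odd},\\ \ker(d|N_H)/eN_H&\text{for $i$ even}.\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Since $L_H$ is acyclic for $N\otimes-$, the resolutions in Lemma~\ref{lem:gysin} compute $t_*(K)$. The two groups displayed in (b) are killed by $e$ and by $d$, hence by $n$.
\end{proof}

\subsection{The transverse subgroups}
In this subsection, ``transverse'' means transverse to $N$.

\begin{lemma}\label{lem:translate}
Condition \textup{(RE)} holds if and only if every subgroup containing $A$ is transverse. Condition \textup{(EU)} holds if and only if every subgroup containing $T$ is transverse.
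\end{lemma}

\begin{proof}
Given linearly independent $\tau_1,\dots,\tau_r\in T^*$, let $H_j\leq G$ be the common kernel of the first $j$ of them, with $H_0=G$. Then $N_{H_j}=N/(e_{\tau_1},\dots,e_{\tau_j})N$, and $\tau_{j+1}$ has infinite order on $H_j$. By Corollary~\ref{cor:step}(a) and induction on $j$, the sequence $(e_{\tau_1},\dots,e_{\tau_r})$ is regular on $N$ if and only if all the $H_j$ are transverse. The subgroups that arise in this way are exactly those containing $A$, because subgroups of $T^*$ are free.

The subgroups containing $T$ are the products $T\times B$. Each is reached from $G$ by steps $T\times B'<T\times B$ of prime index. Inflation commutes with Euler classes and transfers, so the pair in (EU) is the pair $(e,d)$ of Lemma~\ref{lem:gysin}(b) for such a step. Suppose that $T\times B$ is transverse and that the index is $p$. The groups in Corollary~\ref{cor:step}(b) are killed by $p$, so localization at $p$ does not change them. Thus $T\times B'$ is transverse if and only if $(e,d)$ is exact on $(N_{T\times B})_{(p)}$. The claim follows by downward induction on $B$.
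\end{proof}

\begin{proposition}\label{prop:key}
If all subgroups containing $T$ and all subgroups containing $A$ are transverse, then every subgroup is transverse.
\end{proposition}

\begin{proof}
\emph{Boundedness.} For any $H\leq G$, the group $HT/H$ is a quotient of $T$, hence a torus of dimension $r\leq m$. Choose a chain $HT=H_0>H_1>\dots>H_r=H$ whose successive quotients are circles. Lemma~\ref{lem:gysin}(a) gives exact sequences
\[
t_i(H_j)\longrightarrow t_i(H_{j+1})\longrightarrow t_{i-1}(H_j).
\]
Since $H_0$ is transverse, induction gives $t_i(H_j)=0$ for $i>j$. So $t_i(H)=0$ for all $i>m$ and all $H\leq G$.

\emph{Periodicity.} The group $HA/H$ is finite, so there is a chain $HA=K_0>K_1>\dots>K_s=H$ with finite cyclic quotients. The subgroup $K_0$ is transverse. If $K_j$ is transverse, then Corollary~\ref{cor:step}(b) gives $t_i(K_{j+1})\cong t_{i+2}(K_{j+1})$ for all $i>0$. These groups vanish for $i>m$, so they vanish for all $i>0$. By induction, $H$ is transverse.
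\end{proof}

\subsection{The equivariant Landweber exact functor theorem}
It remains to express the conditions of Lemma~\ref{lem:flat} for $M$ in terms of $N$.

\begin{lemma}\label{lem:NM}
Let $H\leq G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H$ is transverse to $M$ if and only if it is transverse to $N$.
\item $\Phi^HM$ is flat over $\Phi^HL$ if and only if \textup{(LE)} holds at $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $F_\bullet\to N$ is a free resolution, then $F_\bullet\otimes\Gamma_G\to M$ is a flat resolution. By \eqref{eq:invariant},
\[
\Tor_i(M,L_H)\cong H_i(F_\bullet\otimes L_H\otimes\Gamma_G)\cong\Tor_i(N,L_H)\otimes\Gamma_G.
\]
Now use that $\Gamma_G$ is faithfully flat.

(b) Put $P=\Phi^HL$. The classifying map of a $G$-equivariant formal group law factors through $P$ exactly when $e_\chi$ is zero for $\chi|_H=1$ and invertible for $\chi|_H\neq1$. This property is invariant under isomorphism. So $\Gamma_G\otimes P$ classifies two such laws together with a strict isomorphism between them.

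By Proposition~\ref{prop:HM}, isomorphisms between such laws correspond bijectively to isomorphisms between their completions at the zero section, which are ordinary formal group laws. Strictness is a condition to first order at the zero section, so it can be checked on the completions. The Yoneda lemma now gives an isomorphism of bimodules
\[
\Gamma_G\otimes P\cong P\otimes_L\Gamma\otimes_LP.
\]
Hence $\Phi^HM\cong(\Phi^HN\otimes_L\Gamma)\otimes_LP$. Since $P$ is faithfully flat over $L$, this module is flat over $P$ if and only if $\Phi^HN\otimes_L\Gamma$ is flat over $L$. Theorem~\ref{thm:classical} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:formal} gives (i)$\Leftrightarrow$(ii)$\Leftrightarrow$(iii). Lemma~\ref{lem:flat} for $W=M$ and Lemma~\ref{lem:NM} give (iii)$\Leftrightarrow$(v). Lemma~\ref{lem:translate} and Proposition~\ref{prop:key} give (iv)$\Leftrightarrow$(v).
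\end{proof}

Statement (v) also shortens the algebraic step in Li's proof of Wisdom's conjecture \cite[Corollary 4.6]{Li}.

\begin{corollary}
If $N_0$ is a Landweber exact $L$-module, then $N_0\otimes_LMU_*^G(-)$ is a homology theory on genuine $G$-spectra.
\end{corollary}

\begin{proof}
Take $N=N_0\otimes_LL_G$. Since $L_G$ and $L_H$ are free over $L$, we have $t_i(H)\cong\Tor_i^L(N_0,L_H)=0$ for $i>0$. Condition (LE) holds because $\Phi^HN=N_0\otimes_L\Phi^HL$ is a sum of shifts of $N_0$.
\end{proof}

\begin{thebibliography}{CGK00}

\bibitem[CGK00]{CGK}
M.~Cole, J.~P.~C. Greenlees and I.~Kriz, \emph{Equivariant formal group laws}, Proc. London Math. Soc. (3) \textbf{81} (2000), 355--386.

\bibitem[Com96]{Comezana}
G.~Comeza\~na, \emph{Calculations in complex equivariant bordism}, Chapter XXVIII of J.~P. May, Equivariant homotopy and cohomology theory, CBMS Regional Conf. Ser. in Math. 91, Amer. Math. Soc., 1996.

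\bibitem[Hau22]{Hausmann}
M.~Hausmann, \emph{Global group laws and equivariant bordism rings}, Ann. of Math. (2) \textbf{195} (2022), 841--910.

\bibitem[HM23]{HM}
M.~Hausmann and L.~Meier, \emph{Invariant prime ideals in equivariant Lazard rings}, arXiv:2309.00850.

\bibitem[H\c{S}11]{HenriquesSega}
I.~B. Henriques and L.~M. \c{S}ega, \emph{Free resolutions over short Gorenstein local rings}, Math. Z. \textbf{267} (2011), 645--663.

\bibitem[HS05]{HS}
M.~Hovey and N.~Strickland, \emph{Comodules and Landweber exact homology theories}, Adv. Math. \textbf{192} (2005), 427--456.

\bibitem[Lan76]{Landweber}
P.~S. Landweber, \emph{Homological properties of comodules over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. \textbf{98} (1976), 591--610.

\bibitem[Li26]{Li}
Y.~Li, \emph{An equivariant Landweber exact functor theorem for abelian compact Lie groups}, arXiv:2609.17519.

\bibitem[L\"of73]{Loffler}
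P.~L\"offler, \emph{Equivariant unitary cobordism and classifying spaces}, Proceedings of the International Symposium on Topology and its Applications (Budva, 1972), Belgrade, 1973.

\bibitem[Lur10]{Lurie}
J.~Lurie, \emph{Chromatic homotopy theory}, lecture notes, Harvard University, 2010.

\bibitem[Rud86]{Rudyak}
Yu.~B. Rudyak, \emph{Exactness theorems for the cohomology theories $MU$, $BP$ and $P(n)$}, Mat. Zametki \textbf{40} (1986).

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Wis24]{Wisdom}
N.~Wisdom, \emph{Properties and examples of $A$-Landweber exact spectra}, arXiv:2401.12227.

\end{thebibliography}

\end{document}
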